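\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf A Short Proof of the Simplex Matching and Maximum Rank Theorems for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\square$\vspace{.2in}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\CC}{{\cal C}}
\begin{document}
\maketitle

\section{Introduction}

Different Coxeter matrices may present the same group, and the isomorphism problem asks how to recognize when they do. The finite irreducible case goes back to Coxeter \cite{Coxeter}. M\"uhlherr \cite{Muhlherr} surveys a program for the general case. That program was recently completed by Fioravanti \cite{Fioravanti}, whose proof of the Twist Conjecture complements the reductions in \cite{H-M} and \cite{M-M}.

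Mihalik, Ratcliffe, and Tschantz \cite{MRT} studied what two sets of Coxeter generators of a finitely generated Coxeter group must share. Their Simplex Matching Theorem says that if the maximal noncyclic irreducible spherical subsets of the two sets match isomorphically, then the two sets have equally many complete subsets of every type. From it they obtained an algorithm that produces generators of maximum rank, and they deduced that the numbers of complete subsets are the same for all generating sets of maximum rank. We give a short proof of these results at full strength, together with their Basic Matching Theorem.

The proof in \cite{MRT} twists graph of groups decompositions of the two systems until they coincide. The much longer argument of \cite{Fioravanti} also relates two systems by twists. We instead observe that the number of complete subsets of a given type is a weighted Euler characteristic of a space whose equivariant homotopy type depends on the group alone. Only the weights have to be compared, and this is a question about complete systems. We settle it without the Krull--Remak--Schmidt Theorem and without the automorphism groups of the finite Coxeter groups. The Subbase, Edge, and Decomposition Matching Theorems of \cite{MRT} are not needed, and we do not reprove them.

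Besides textbook facts we quote one result, the strong rigidity of infinite, irreducible, complete systems \cite{C-M,F-H-M}. It is also an outside input to both \cite{MRT} and \cite{Fioravanti}. Our proof of the Maximum Rank Theorem can be made independent of it.

Matching by commutator subgroups, the blow-up move, and the deduction of the Maximum Rank Theorem from simplex matching are ideas of \cite{MRT}; blow-ups also appear in \cite{H-M}. The use of property FA in this subject follows Mihalik and Tschantz \cite{M-T}. Classifying spaces for families and equivariant Euler characteristics are standard tools \cite{Luck,L-R}, although we know of no earlier application of them to simplex matching.

In \S 2, we fix notation and list the facts that we quote. In \S 3, we match the irreducible factors of two systems. In \S 4, we derive the Basic Matching Theorem. In \S 5, we relate nonisomorphic matching to blowing up. In \S 6, we express the number of simplices of each type as an Euler characteristic. In \S 7, the Simplex Matching Theorem follows. In \S 8, we treat systems of maximum rank.

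\section{Preliminaries}

All Coxeter systems $(W,S)$ have finite rank $|S|$. We write $m(s,t)$ for the order of $st$, and $l$ for word length. The {\it diagram} of $A\subset S$ joins $s,t\in A$ by an edge labeled $m(s,t)$ when $m(s,t)>2$. The set $A$ is {\it irreducible} if its diagram is connected, {\it spherical} if $\gen A$ is finite, and {\it complete}, or a {\it simplex}, if $m(s,t)<\infty$ for all $s,t\in A$. Its {\it type} is the isomorphism class of the system $(\gen A,A)$. The subgroups generated by the components of the diagram of $S$ are the {\it factors} of $(W,S)$, and $W$ is their direct product. If $A$ is spherical, $w_A$ is the longest element of $\gen A$. The center of a group $G$ is $Z(G)$.

As in \cite{MRT}, we use Coxeter's names for the spherical types. Thus ${\bf C}_n$ is the group of signed permutations of $n$ coordinates, ${\bf B}_n$ is its subgroup with an even number of sign changes, and ${\bf D}_2(k)$ is dihedral of order $2k$. Bourbaki calls these $B_n$, $D_n$, and $I_2(k)$. Note that ${\bf B}_3={\bf A}_3$.

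A group has {\it property} FA if each of its actions without inversions on a tree has a fixed vertex. The following facts are classical.

\begin{proposition}\label{facts}
Let $(W,S)$ be a Coxeter system, and let $A,B\subset S$.
\begin{enumerate}
\item If $u$ is shortest in $\gen Au\gen B$, then $l(uy)=l(u)+l(y)$ for $y\in\gen B$, and $\gen A\cap u\gen Bu^{-1}=\gen{A\cap uBu^{-1}}$ {\rm (\cite{Solomon}; \cite[Lemma 5.3.6]{Davis})}.
\item For every $w\in W$, the set $\{s\in S: l(ws)<l(w)\}$ is spherical {\rm \cite[Lemma 4.7.2]{Davis}}.
\item Every finite subgroup of $W$ is conjugate into $\gen C$ for some spherical $C\subset S$ {\rm \cite[Ch.~V, \S 4, Ex.~2]{Bourbaki}}.
\item If $S$ is irreducible, then $|Z(W)|\leq 2$, and $Z(W)=1$ when $W$ is infinite {\rm \cite[Ch.~V, \S 4, Ex.~3]{Bourbaki}}.
\item Finite irreducible systems with isomorphic groups have the same type {\rm (by the classification \cite{Coxeter})}.
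\item If $S$ is complete, then $W$ has property {\rm FA} {\rm \cite[Ch.~I, \S 6.5]{Serre}}.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{rigid}
{\rm (Caprace and M\"uhlherr \cite{C-M}; Franzsen, Howlett, and M\"uhlherr \cite{F-H-M})}
Suppose that $W$ is infinite and that $S$ is irreducible and complete. Then every set of Coxeter generators of $W$ is conjugate to $S$.
\end{theorem}

A subgroup is {\it parabolic}, or {\it $S$-parabolic}, if it has the form $P=w\gen Aw^{-1}$ with $A\subset S$. No proper subset of a set of Coxeter generators is a generating set, so in Proposition \ref{facts}(1) the inclusion $u\gen Bu^{-1}\subset\gen A$ forces $uBu^{-1}\subset A$. Passing to shortest double coset representatives, we get two consequences.

First, the generating set $wAw^{-1}$ of $P$ is well defined up to conjugation in $P$. We may therefore speak of the type, rank, and factors of $P$, and call $P$ irreducible or complete. Second, the intersection of $P$ with any parabolic subgroup is a parabolic subgroup of $(P,wAw^{-1})$. It is thus the product of its intersections with the factors of $P$, and it has smaller rank than $P$ unless it equals $P$. In particular, $P$ does not properly contain a conjugate of itself.

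\begin{lemma}\label{normal}
Let $N$ be a nontrivial normal subgroup of an irreducible parabolic subgroup $P$. Then every parabolic subgroup that contains $N$ contains $P$.
\end{lemma}
\begin{proof}
Let $Q$ be a parabolic subgroup of least rank containing $N$. It lies in every other parabolic subgroup containing $N$, so it is a normal subgroup of $P$. After conjugating, $P=\gen A$ and $Q=\gen C$ with $\emptyset\neq C\subset A$. If $C\neq A$, choose $s\in C$ and $t\in A-C$ with $m(s,t)>2$. Then $tst\in\gen C\cap\gen{s,t}=\gen s$, which is false. Hence $Q=P$.
\end{proof}

\section{Matching of Irreducible Factors}

Paris \cite{Paris} and Nuida \cite{Nuida} proved that infinite irreducible Coxeter groups are directly indecomposable and derived uniqueness theorems for the factors; Nuida also treats central products. The finite case of this section is Theorem 3.9 of \cite{MRT}.\footnote{Numbers refer to the January 2005 arXiv version of \cite{MRT}.} The next lemma handles finite and infinite factors together.

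\begin{lemma}\label{central}
Let $(W,S)$ be irreducible, and suppose that $W=HK$ for subgroups $H$ and $K$ that centralize each other. Then $H$ or $K$ is central in $W$.
\end{lemma}
\begin{proof}
It suffices to show that $H$ or $K$ is abelian. This is clear if $|S|\leq 2$, because a nonabelian subgroup of a dihedral group contains both a reflection and a rotation of order greater than two, and no such rotation commutes with a reflection. Assume that $|S|\geq 3$.

Let $V$ be the geometric representation of $W$, with basis $\{e_s:s\in S\}$. Extend its bilinear form to a nondegenerate symmetric form $(\ ,\ )$ on a larger space, for instance $V\oplus V^*$. The formula $s(x)=x-2(x,e_s)e_s$ still defines a faithful action of $W$, since for finite $m(s,t)$ the plane spanned by $e_s,e_t$ is positive definite and $s,t$ fix its orthogonal complement. If $s\in S$ and $t=wsw^{-1}\neq s$, then $e_s$ and $we_s$ are linearly independent, and nondegeneracy gives
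$${\rm Im}(st-1)={\rm Im}(s-t)={\rm span}(e_s,we_s).$$

Suppose that some $s\in S$ centralizes neither $H$ nor $K$, say $t=hsh^{-1}\neq s$ and $u=ksk^{-1}\neq s$ with $h\in H$ and $k\in K$. Both subgroups are normal, so $st\in H$ and $su\in K$. Hence $K$ preserves the plane $\Pi={\rm Im}(st-1)$. This plane contains $e_s$, so it contains $ke_s$ and equals ${\rm Im}(su-1)$. Therefore $H$ also preserves $\Pi$. A $W$-invariant subspace that contains $e_r$ contains $e_{r'}$ whenever $m(r,r')>2$. Thus $V\subset\Pi$, contrary to $|S|\geq 3$.

So every generator centralizes $H$ or $K$. A generator that centralizes $H$ lies in $Z(W)K$, and hence commutes with every generator that centralizes $K$. By irreducibility, either all generators centralize $H$ or all centralize $K$.
\end{proof}

\begin{theorem}\label{factors}
{\rm (Factor Matching Theorem)}
Let $S$ and $S'$ be sets of Coxeter generators of $W$, and put $Z=Z(W)$. The condition $ZF=ZF'$ defines a bijection between the nonabelian factors $F$ of $(W,S)$ and the nonabelian factors $F'$ of $(W,S')$. Corresponding factors have these properties.
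\begin{enumerate}
\item $[F,F]=[F',F']$ and $F/Z(F)\cong F'/Z(F')$.
\item The projection $\pi:W\to F$ maps each factor of $(W,S')$ other than $F'$ into $Z(F)$. If $x\in F'$ and $\pi(x)\in Z(F)$, then $x\in Z(F')$.
\end{enumerate}
\end{theorem}
\begin{proof}
The images under $\pi$ of the factors of $(W,S')$ commute with one another and generate $F$. So some factor $F'$ has nonabelian image. Let $C'$ be the product of the others. Lemma \ref{central} gives $\pi(C')\subset Z(F)$. Hence $F$ lies in the centralizer of $C'$, which is $ZF'$. By symmetry, $F'\subset ZF_1$ for a factor $F_1$ of $(W,S)$. Then $1\neq[F,F]\subset F_1$, so $F_1=F$ and $ZF=ZF'$.

Taking commutator subgroups and quotients by $Z$ gives (1). Distinct nonabelian factors have distinct commutator subgroups, so the correspondence is a bijection. Finally, if $x\in F'$, then $x\in Z\pi(x)$, which completes (2).
\end{proof}

Let $B$ have type ${\bf C}_{2q+1}$ or ${\bf D}_2(4q+2)$, with $q\geq 1$. Its diagram has exactly one edge $\{a,b\}$ with an even label. We call $a$ {\it special} if it lies on no other edge. In the first type $a$ is the sign change, and in the second type both generators are special. Let $z$ generate $Z(\gen B)$. There is a familiar decomposition
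\begin{equation}\label{split}
\gen B=\gen{B_*}\times\gen z,\qquad B_*=(B-\{a\})\cup\{aba\},
\end{equation}
in which $B_*$ is a set of Coxeter generators of type ${\bf B}_{2q+1}$ or ${\bf D}_2(2q+1)$, respectively.

\begin{lemma}\label{types}
Let $F$ and $F'$ be corresponding factors. If either is infinite, then $F\cong F'$. If they are finite and $|F'|\leq|F|$, then some monomorphism $\phi:F'\to F$ is the identity on $[F',F']$, and one of the following holds.
\begin{enumerate}
\item $|F|=|F'|$, and the two factors have the same type.
\item $|F|=2|F'|$ and $Z(F')=1$, and for some $q\geq 1$ the types of $F$ and $F'$ are ${\bf C}_{2q+1}$ and ${\bf B}_{2q+1}$, or ${\bf D}_2(4q+2)$ and ${\bf D}_2(2q+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F/Z(F)\cong F'/Z(F')$, so Proposition \ref{facts}(4) settles the infinite case. In the finite case it gives $|Z(F')|\leq|Z(F)|\leq 2$.

The map $\pi|_{F'}$ is the identity on $[F',F']$ and has central kernel. If it is injective, call it $\phi$. Otherwise both centers have order two, say $Z(F)=\gen z$ and $Z(F')=\gen{z'}$, and $z'\notin[F',F']$. As $F'$ is generated by involutions, there is a homomorphism $\epsilon:F'\to\gen z$ with $\epsilon(z')=z$. Put $\phi(x)=\pi(x)\epsilon(x)$. The kernel of $\phi$ is central by Theorem \ref{factors}(2), and it does not contain $z'$.

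If $|F|=|F'|$, apply Proposition \ref{facts}(5). Otherwise $Z(F')=1$ and $F=\phi(F')\times\gen z$, where $\gen z=Z(F)$ has order two. So the abelianization of $F$ has order at least four, and $z\notin[F,F]$. Generators joined by an odd label are conjugate, so $F$ has type ${\bf C}_n$, ${\bf F}_4$, or ${\bf D}_2(2k)$. In ${\bf C}_{2k}$, ${\bf F}_4$, and ${\bf D}_2(4k)$, the element $z$ is a product of an even number of conjugate reflections and so lies in $[F,F]$. This leaves the two stated types for $F$. The type of $F'\cong F/\gen z$ follows from (\ref{split}) and Proposition \ref{facts}(5).
\end{proof}

\section{The Basic Matching Theorem}

A {\it base} of $(W,S)$ is a maximal irreducible spherical subset $B\subset S$ with $|B|\geq 2$. Thus $B$ is a component of every spherical subset containing it. We call the conjugates of $\gen B$ {\it basic} subgroups. The next lemma can be read off from Deodhar's work on conjugate subsets of $S$ \cite{Deodhar}, but a direct argument is short.

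\begin{lemma}\label{base}
Let $B$ be a base, and let $A\subset S$. If $\gen A$ contains a conjugate of $\gen B$, then $B\subset A$. A basic subgroup is a factor of every finite parabolic subgroup that contains it.
\end{lemma}
\begin{proof}
Suppose that $w\gen Bw^{-1}\subset\gen A$. Let $N$ be the normalizer of $\gen B$, and choose a shortest element $u$ of $\gen AwN$. Then $u$ is shortest in $\gen Au\gen B$, so $C=uBu^{-1}\subset A$. The element $x=uw_B=w_Cu$ has length $l(u)+l(w_B)=l(w_C)+l(u)$.

If $u\neq 1$, choose $s\in S$ with $l(us)<l(u)$. The two expressions for $x$ show that $l(xt)<l(x)$ for all $t\in B\cup\{s\}$. So $B\cup\{s\}$ is spherical and has $B$ as a component. Hence $s\in N$, contrary to the choice of $u$.

Therefore $u=1$. This means that $B\subset A$ and that $w\gen Bw^{-1}$ is conjugate to $\gen B$ within $\gen A$. If $A$ is spherical, then $\gen B$ is a factor of $\gen A$, and so $w\gen Bw^{-1}=\gen B$.
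\end{proof}

Now let $S$ and $S'$ be sets of Coxeter generators of $W$. A {\it common parabolic} is a subgroup that is parabolic for both. By Proposition \ref{facts}(3), every finite subgroup lies in a maximal finite subgroup, and the latter is a common parabolic.

Let $E$ be basic for $S$, and let $P$ be a finite common parabolic containing $E$. Then $E$ is an $S$-factor of $P$ by Lemma \ref{base}. Theorem \ref{factors}, applied to $P$, provides a corresponding $S'$-factor $E'$, which we call a {\it partner} of $E$. It satisfies $Z(P)E=Z(P)E'$ and $[E,E]=[E',E']$.

\begin{theorem}\label{basic}
{\rm (Basic Matching Theorem)}
For each base $B$ of $(W,S)$, exactly one irreducible subset $B'\subset S'$ has $[\gen{B'},\gen{B'}]$ conjugate to $[\gen B,\gen B]$. This subset is a base of $(W,S')$, and every partner of $\gen B$ is conjugate to $\gen{B'}$.

Exchange the two systems if necessary so that $|\gen{B'}|\leq|\gen B|$. Then some monomorphism $\gen{B'}\to\gen B$ agrees on $[\gen{B'},\gen{B'}]$ with conjugation by an element of $W$. If the orders are equal, then $B$ and $B'$ have the same type. If not, their types are as in Lemma \ref{types}(2).
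\end{theorem}
\begin{proof}
Let $E'$ be a partner of $E=\gen B$. It lies in some basic subgroup $E_1'$ for $S'$. Let $E_1$ be a partner of $E_1'$. Then $[E,E]\subset[E_1',E_1']=[E_1,E_1]$, so $E\subset E_1$ by Lemma \ref{normal}. As $E_1$ is finite and irreducible, Lemma \ref{base} gives $E=E_1$. Hence $[E_1',E_1']=[E',E']$, and $E_1'=E'$ by Lemma \ref{normal}. So $E'$ is conjugate to $\gen{B'}$ for a base $B'$.

Suppose that $A'\subset S'$ is irreducible and that $[\gen{A'},\gen{A'}]$ is conjugate to $[E,E]$. By Lemma \ref{normal}, both $\gen{A'}$ and $\gen{B'}$ are conjugate to the smallest $S'$-parabolic subgroup containing $[E,E]$. Lemma \ref{base} gives $B'\subset A'$, and equality follows by comparing orders. The remaining assertions come from Lemma \ref{types}.
\end{proof}

We say that $B$ {\it matches} $B'$, and that it does so {\it isomorphically} if $|\gen B|=|\gen{B'}|$. Matching is a bijection between the bases of the two systems.

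\section{Nonisomorphic Matching and Blowing Up}

The system $(W,S)$ {\it can be blown up along} a base $B$ if $B$ has type ${\bf C}_{2q+1}$ or ${\bf D}_2(4q+2)$, with $q\geq 1$, and has a special element $a$ such that
\begin{equation}\label{blow}
\hbox{every $s\in S-B$ with $m(s,a)<\infty$ centralizes $B$.}
\end{equation}
Let $\nu(S)$ count the pairs $\{s,t\}\subset S$ for which $m(s,t)$ is finite, even, and greater than two. For the amalgam used in the next proof, compare \cite[Lemma 4.2]{S-S}.

\begin{theorem}\label{up}
Suppose that $(W,S)$ can be blown up along $B$, and use the notation of (\ref{split}). Then $S_*=(S-\{a\})\cup\{aba,z\}$ is a set of Coxeter generators of $W$ with $|S_*|=|S|+1$ and $\nu(S_*)=\nu(S)-1$.
\end{theorem}
\begin{proof}
Let $L=\{s\in S-B:m(s,a)<\infty\}$ and $S_0=(B-\{a\})\cup L$. The Coxeter presentation shows that
$$W=\gen{S-\{a\}}*_{\gen{S_0}}\gen{B\cup L}.$$
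By (\ref{split}) and (\ref{blow}), the second vertex group is $\gen{B_*}\times\gen z\times\gen L$. It therefore has Coxeter generators $S_0\cup\{aba,z\}$. Amalgamating the two presentations over $S_0$ gives a Coxeter presentation on $S_*$.

Apart from $m(a,b)$, each value of $m$ between $a$ and another generator was $2$ or $\infty$. Each value involving $aba$ or $z$ is $2$, $\infty$, or odd. So $\nu$ drops by one.
\end{proof}

The proof of the next theorem shortens the argument of Lemma 5.3 of \cite{MRT}.

\begin{theorem}\label{necessary}
If a base $B$ of $(W,S)$ matches a base $B'$ of $(W,S')$ with $|\gen{B'}|<|\gen B|$, then $(W,S)$ can be blown up along $B$.
\end{theorem}
\begin{proof}
Let $E'$ be the partner of $E=\gen B$ in a finite common parabolic $P$. Write $P=E'\times C'$, where $C'$ is the product of the other $S'$-factors, and let $\pi:P\to E$ be the projection for $S$. We are in case (2) of Lemma \ref{types}. Let $Z(E)=\gen z$. By Theorem \ref{factors}(2), we have $\pi(C')\subset\gen z$, and $K=\pi(E')$ is isomorphic to $E'$. So $K$ has index two in $E$ and has trivial center, whence $z\notin K$.

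Some special element $a$ lies outside $K$. In the dihedral case this holds because $K\neq E$. In the other case it holds because $z$ is a product of conjugates of the special element.

Let $s\in S-B$ with $m(s,a)<\infty$, and choose a finite common parabolic $Q$ containing $a$ and $s$. The common parabolic $R=P\cap Q$ is the product of its intersections with the factors of $P$, in either system. So $a=xy$ with $x\in E'$ and $y\in R\cap C'$, and $\pi(y)\in R$. As $\pi(x)\pi(y)=a\notin K$, we must have $\pi(y)=z$. Thus $z\in Q$, and $E\subset Q$ by Lemma \ref{normal}. Therefore $B\cup\{s\}$ is spherical, and $s$ centralizes $B$.
\end{proof}

\section{Counting Simplices by Euler Characteristics}

In a $G$-CW complex $X$, the stabilizer $G_\sigma$ of a cell $\sigma$ is understood to fix $\sigma$ pointwise. We write $X^H$ for the fixed set of a subgroup $H$. Call $X$ a {\it model} for $G$ if it has finitely many orbits of cells, every $G_\sigma$ has property FA, and $X^H$ is nonempty and contractible for every subgroup $H\subset G$ with property FA. This definition involves no generating set. The next two lemmas are standard in equivariant topology; see \cite{Luck} and \cite{L-R}.

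\begin{lemma}\label{maps}
Let $X$ be a model for $G$, and let $Y$ be a model for a group containing $G$. There is a cellular $G$-map $X\to Y$, and any two $G$-maps $X\to Y$ are $G$-homotopic. In particular, any two models for $G$ are $G$-homotopy equivalent.
\end{lemma}
\begin{proof}
Build the map one orbit of cells at a time. Extending it over an orbit $G/H\times D^n$ amounts to extending a map $\partial D^n\to Y^H$ over $D^n$. This can be done, cellularly, because $Y^H$ is a nonempty contractible subcomplex. The same argument on $X\times[0,1]$ gives the homotopy.
\end{proof}

For a model $X$ and a subgroup $P\subset G$, define
$$e_P(X)=\sum(-1)^{\dim\sigma},$$
where the sum has one term for each orbit of cells $\sigma$ with $G_\sigma$ conjugate to $P$.

\begin{lemma}\label{euler}
If $P$ does not properly contain a conjugate of itself, then $e_P(X)$ is the same for all models $X$ for $G$.
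\end{lemma}
\begin{proof}
Let $X_{\geq}$ be the set of points whose stabilizer contains a conjugate of $P$, and let $X_{>}$ be the set of points whose stabilizer properly contains one. These are invariant subcomplexes. By hypothesis, $X_{\geq}-X_{>}$ consists exactly of the cells with stabilizer conjugate to $P$. Hence
$$e_P(X)=\chi(X_{\geq}/G)-\chi(X_{>}/G).$$
Equivariant maps and homotopies can only enlarge stabilizers, so they respect both subcomplexes. By Lemma \ref{maps}, the homotopy types of the two finite quotient complexes do not depend on $X$.
\end{proof}

Fix a type $\CC$ of complete Coxeter system. For $A\subset S$, let $\CC(A)$ be the number of subsets of $A$ of type $\CC$. If $P$ is conjugate to $\gen A$, put $\CC_S(P)=\CC(A)$. This number depends only on the type of $P$ with respect to $S$.

\begin{theorem}\label{count}
For every Coxeter system $(W,S)$, there is a model $X$ for $W$ whose cell stabilizers are complete $S$-parabolic subgroups and which satisfies
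\begin{equation}\label{formula}
\CC(S)=\sum_P e_P(X)\,\CC_S(P)
\end{equation}
for every complete type $\CC$. Here $P$ runs over representatives of the conjugacy classes of complete $S$-parabolic subgroups.
\end{theorem}
\begin{proof}
The right side of (\ref{formula}) is the sum of $(-1)^{\dim\sigma}\CC_S(W_\sigma)$ over all orbits of cells. We use induction on $|S|$. If $S$ is complete, then $W$ has property FA, and a point will do.

Otherwise choose $a,b\in S$ with $m(a,b)=\infty$. Put $S_1=S-\{a\}$, $S_2=S-\{b\}$, $S_0=S_1\cap S_2$, and $W_i=\gen{S_i}$, so that $W=W_1*_{W_0}W_2$. Let $X_i$ be the model for $W_i$ given by induction. Lemma \ref{maps} supplies cellular $W_0$-maps $X_0\to X_1$ and $X_0\to X_2$. Let $X$ be the double mapping cylinder of the induced maps
$$W\times_{W_1}X_1\ \longleftarrow\ W\times_{W_0}X_0\ \longrightarrow\ W\times_{W_2}X_2.$$
Its orbits of cells are those of $X_1$, those of $X_2$, and those of $X_0$ with dimension raised by one. The stabilizers are unchanged up to conjugacy. So the right side of (\ref{formula}) equals $\CC(S_1)+\CC(S_2)-\CC(S_0)$. This is $\CC(S)$, because no simplex contains both $a$ and $b$.

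It remains to check the fixed sets. The space $X$ maps equivariantly onto the Bass--Serre tree $T$ of the amalgam. Over a vertex $wW_i$ lies the copy $wX_i$, and over an open edge $wW_0$ lies $wX_0\times(0,1)$. Let $H\subset W$ have property FA. Then $T^H$ is a nonempty subtree. If $H$ fixes the vertex or edge $wW_i$, then $w^{-1}Hw$ is a subgroup of $W_i$ with property FA, so $(wX_i)^H$ is nonempty and contractible. Thus $X^H$ is a tree of spaces over $T^H$ with contractible vertex and edge spaces, and so it is contractible.
\end{proof}

\section{The Simplex Matching Theorem}

We now compare the weights in (\ref{formula}) for two systems.

\begin{lemma}\label{weights}
Suppose that the bases of $(W,S)$ and $(W,S')$ match isomorphically. If $P$ is a complete parabolic subgroup for both $S$ and $S'$, then it has the same type in the two systems.
\end{lemma}
\begin{proof}
It suffices to show that corresponding nonabelian factors $F$ and $F'$ of $P$ have the same type. Indeed, $Z(P)$ is the product of the centers of the factors, so the two systems then also have equally many factors of order two.

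If $F$ is infinite, apply Lemma \ref{types} and Theorem \ref{rigid}. So suppose that $F$ and $F'$ are finite and of different types. By symmetry we may assume that they are as in Lemma \ref{types}(2). Put $D=[F,F]=[F',F']$. Choose a basic subgroup $E$ for $S$ containing $F$, and a partner $E'$ of $E$. By hypothesis, $E$ and $E'$ have the same type. As $D\subset[E,E]\subset E'$, Lemma \ref{normal} gives $F'\subset E'$.

Thus a single connected spherical diagram has subdiagrams of the types of both $F$ and $F'$. No such diagram properly contains ${\bf D}_2(4q+2)$, and only ${\bf C}_n$ and ${\bf F}_4$ can contain ${\bf C}_{2q+1}$. These last diagrams are unbranched, and ${\bf F}_4$ contains no ${\bf A}_3$. So $F$ has type ${\bf C}_3$, $F'$ has type ${\bf B}_3={\bf A}_3$, and $E$ and $E'$ have type ${\bf C}_n$ with $n\geq 4$.

We count the conjugates of $D$ in two ways. Partners agree modulo the center of a group containing both, so the $E$-conjugates of $D$ are the same as its $E'$-conjugates. By Lemma \ref{normal}, $D$ determines both $F$ and $F'$, and so the three groups have the same normalizer. Hence $F$ has as many conjugates in $E$ as $F'$ has in $E'$.

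A parabolic subgroup of type ${\bf C}_3$ in ${\bf C}_n$ consists of the signed permutations of three coordinates, so it has $\binom n3$ conjugates. One of type ${\bf A}_3$ is conjugate to the group of permutations of four coordinates. Its conjugates correspond to their fixed spaces $x_i=\pm x_j=\pm x_k=\pm x_l$, so there are
$$8\binom n4=2(n-3)\binom n3>\binom n3$$
of them. This is a contradiction.
\end{proof}

\begin{theorem}\label{simplex}
{\rm (Simplex Matching Theorem)}
Let $S$ and $S'$ be sets of Coxeter generators of a finitely generated group $W$, and suppose that their bases match isomorphically. Then $\CC(S)=\CC(S')$ for every complete type $\CC$. Taking $\CC={\bf A}_1$ gives $|S|=|S'|$.
\end{theorem}
\begin{proof}
Let $X$ and $X'$ be the models that Theorem \ref{count} provides for $S$ and $S'$. If $P$ is parabolic in either system, then $e_P(X)=e_P(X')$ by Lemma \ref{euler}. When this number is nonzero, $P$ is a cell stabilizer in both models, so it is a complete parabolic subgroup in both systems. Then $\CC_S(P)=\CC_{S'}(P)$ by Lemma \ref{weights}. The sums (\ref{formula}) for $S$ and $S'$ therefore have the same nonzero terms.
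\end{proof}

\noindent{\bf Remark.}
For spherical $\CC$, and in particular for the equality $|S|=|S'|$, Theorem \ref{rigid} can be avoided. Replace property FA by finiteness in the definition of a model. Lemmas \ref{maps} and \ref{euler} are unaffected, and the Davis complex is now a model \cite[\S 12.3]{Davis}. Its orbits of cells correspond to chains $A_0\subsetneq\cdots\subsetneq A_n$ of spherical subsets, with stabilizer $\gen{A_0}$. Each subset $A\subset S$ of type $\CC$ contributes to the right side of (\ref{formula}) the Euler characteristic of the poset of spherical subsets containing $A$. That poset has a least element, so the contribution is one. Thus (\ref{formula}) holds with only finite $P$, and for these Lemma \ref{weights} does not use Theorem \ref{rigid}.

\section{Systems of Maximum Rank}

Starting from any system $(W,S)$, apply Theorem \ref{up} for as long as a base can be blown up. Both the test and the move can be read from the Coxeter matrix, and the process stops after at most $\nu(S)$ steps. The next theorem shows that this algorithm returns a system of maximum rank.

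\begin{theorem}\label{max}
{\rm (Maximum Rank Theorem)}
For a Coxeter system $(W,S)$ of finite rank, these three conditions are equivalent.
\begin{enumerate}
\item No set of Coxeter generators of $W$ has more elements than $S$.
\item Whenever a base $B$ of $(W,S)$ matches a base $B'$ of a system $(W,S')$, we have $|\gen B|\leq|\gen{B'}|$.
\item There is no base along which $(W,S)$ can be blown up.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{up} shows that (1) implies (3), and Theorem \ref{necessary} shows that (3) implies (2). Assume (2), and let $S'$ be any set of Coxeter generators of $W$. The algorithm turns $S'$ into a set $S''$ with $|S''|\geq|S'|$ that satisfies (3), and hence (2). Since $S$ and $S''$ both satisfy (2), their bases match isomorphically. Theorem \ref{simplex} gives $|S|=|S''|\geq|S'|$.
\end{proof}

\begin{theorem}
{\rm (Simplex Matching in Maximum Rank)}
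Any two sets $S$ and $S'$ of Coxeter generators of maximum rank for a finitely generated Coxeter group satisfy $\CC(S)=\CC(S')$ for every complete type $\CC$. In particular, their Coxeter matrices have the same entries, counted with multiplicity.
\end{theorem}
\begin{proof}
Both sets satisfy condition (2) of Theorem \ref{max}, so their bases match isomorphically and Theorem \ref{simplex} applies. The complete types of ranks one and two count the finite entries of the matrices. The matrices have equal size, so they also have equally many infinite entries.
\end{proof}

\end{document}
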